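# Classification of stable complexifier coherent states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the systems with stable complexifier coherent states when the complexifier is a kinetic energy plus a potential. For one degree of freedom we solve the classical stability criterion of Zipfel and Thiemann completely, without their assumption that the iterated Poisson brackets terminate and without any ansatz for the Hamiltonian. Only harmonic oscillators, phase space translations and radial oscillators occur. For any number of degrees of freedom we determine all Schrödinger Hamiltonians that are stable for a complexifier with the same kinetic term. Their potential is quadratic up to a sum of homogeneous terms of degree −2. This conclusion also follows from quantum stability at a single value of ħ. On a closed Riemannian manifold no such pair exists.

## I. Introduction

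Coherent states are most useful when the time evolution only moves their label. For the canonical states, the Hamiltonians with this property have long been known [2]. The complexifier method [3] supplies a different family of states for each phase space function $C$, so one may hope to adapt $C$ to a given Hamiltonian $H$.

Zipfel and Thiemann [1] showed that this requires the coordinate $z=e^{-i\mathcal L_C}q$ to evolve independently of $\bar z$. Their no-go theorem says that only the radial oscillator, including its harmonic limit, meets this requirement under three hypotheses:

1. There is one degree of freedom.
2. Both $C$ and $H$ are quadratic in the momentum.
3. Some iterated bracket $\{C,H\}_{(2N+1)}$ vanishes.

The last hypothesis makes the series $e^{i\mathcal L_C}H$ finite, so that powers of the momentum can be compared. It is restrictive: it fails for simple stable pairs in which $C$ is itself an oscillator.

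In this work the complexifier is still quadratic in the momentum, but termination is never assumed. Theorem 1 treats one degree of freedom and an arbitrary Hamiltonian. Theorem 2 treats Schrödinger Hamiltonians in any dimension, both classically and at fixed ħ.

The systems in the resulting lists are familiar. Their coherent states go back to Barut and Girardello [4], and the underlying algebra is that of conformal mechanics [5]. The similarity transformations that make them stable appear in work on the Calogero model [6] and in the conformal bridge of Inzunza, Plyushchay and Wipf [7]. What is new here is that there are no other solutions. The same potentials arise in the classification of Lie symmetries of the Schrödinger equation [8] and of rational isochronous potentials [9]. Those results start from a symmetry valid for all times or from a rational potential. Stability constrains the flow of $C$ at only one imaginary time.

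Two tools are adapted from elsewhere. Reducing a functional equation to exponential polynomials is a standard step for convolution operators that commute with a differential operator [10]. Filtering operators by their order before and after a transform comes from the bispectral problem [11].

Section II fixes the notions of stability. Section III treats one degree of freedom, and section IV treats several degrees of freedom and gives examples. A discussion follows, and the appendix verifies quantum stability for a large part of the list.

## II. Complexifier coherent states

### A. Preliminaries and conventions

The configuration space is a connected open set $\mathcal C\subset\mathbb R^n$. As in [1], $\{p_j,q_k\}=\delta_{jk}$. We write $\mathcal L_C=\{C,\cdot\}$, and a dot denotes $\mathcal L_C$. The complexifier is

$$C=\tfrac12|p|^2+U(q).\tag{1}$$

For $n=1$, a position dependent coefficient of $p^2$ can be removed by a point transformation.

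In the quantum theory $p=i\hbar\nabla$ and $\{F,G\}=[F,G]/i\hbar$. The *degree* of an observable is its degree in $p$, or its order as a differential operator. We will need the functions

$$S(\kappa)=\frac{\sinh\sqrt\kappa}{\sqrt\kappa},\qquad \Omega(\kappa)=\sqrt\kappa\,\coth\sqrt\kappa,\qquad \Omega^2=\kappa+S^{-2}.\tag{2}$$

They are single valued in $\kappa$, with $S(0)=\Omega(0)=1$.

### B. Stability criteria

The first definition is the criterion of [1, Corollary 1]. The condition on $m_0$ says that the complexifier coordinate exists there.

**Definition 1.** Let $n=1$ and let $U$ be real analytic. A phase space point $m_0$ is *admissible* if:

- the $C$-trajectory $q(s)$ through $m_0$ continues holomorphically along $s\in[-i,i]$, and $U$ continues analytically along it;
- $z=q(-i)$ satisfies $dz\wedge d\bar z\neq0$ at $m_0$.

A real $C^1$ function $H$ is *stable near $m_0$* if $\{H,z\}=if(z)$ with $f$ holomorphic.

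For general $n$ we consider

$$H=\tfrac12|p|^2+V(q).\tag{3}$$

Multiplying $H$ by a constant does not affect stability, so the mass is immaterial.

In the quantum theory, let $\hat C$ be a self-adjoint extension of (1) from $C_c^\infty(\mathcal C)$ that is bounded below, and put $K=e^{-\hat C/\hbar}$. The coherent states are the continuations in $y$ of the kernel $\psi_y(x)=K(x,y)$. Suppose that $e^{-it\hat H/\hbar}\psi_z=c(t,z)\psi_{z(t)}$, with $c$ and $z(t)$ smooth. Differentiating at $t=0$ and at real labels gives

$$H\psi_y=\big(f(y)\cdot\nabla_y+g(y)\big)\psi_y .$$

We will use only this consequence, integrated against test functions in $y$.

**Definition 2.** Let $C$ and $H$ be given by (1) and (3).

(a) For real analytic $U$ and $V$, the pair is *classically stable* if, for some real point $m_0$, the function $e^{s\mathcal L_C}H$ continues holomorphically to a neighborhood of $[0,i]\times\{m_0\}$ and $L=e^{i\mathcal L_C}H$ has degree at most one.

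(b) For smooth $U$ and $V$, the pair is *quantum stable* at a given ħ if there is a differential operator $L$ of degree at most one, with smooth complex coefficients, such that $HK\varphi=KL\varphi$ for all $\varphi\in C_c^\infty(\mathcal C)$.

Part (a) is the criterion of [1, Corollary 2].

## III. Stability for one degree of freedom

### A. First solutions

Let $U$ be a polynomial of degree at most two. Then $z$ is affine in $(q,p)$ and $\{\bar z,z\}$ is a nonzero constant. Stability therefore means that $\partial_{\bar z}H$ is holomorphic. For real $H$ this is equivalent to

$$H=a|z|^2+\operatorname{Re}(bz)+a',\qquad a,a'\in\mathbb R,\quad b\in\mathbb C.\tag{4}$$

Next let

$$U=\tfrac{\kappa}{2}q^2+\lambda q^{-2},\qquad\lambda\neq0,\tag{5}$$

and put $C_0=\frac12p^2+\lambda q^{-2}$. Solving $\mathcal L_C^2q^2=4C-4\kappa q^2$ gives

$$z^2=\cosh^2\!\sqrt\kappa\;q^2-2iS\cosh\sqrt\kappa\;qp-2S^2C_0 .$$

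At an admissible point $z\ne0$, and $z^2$ is not identically real nearby. Hence $S\neq0$ and $\Omega\ne0$, and we may use $\zeta=z^2/2S^2$ as the complex coordinate. Define

$$H_0=\tfrac12p^2+\tfrac12\Omega(\kappa)^2q^2+\lambda q^{-2}.\tag{6}$$

Then $\zeta=\frac12\Omega^2q^2-C_0-i\Omega qp$, and a direct computation gives

$$\{H_0,\zeta\}=2i\Omega\zeta,\qquad\{\bar\zeta,\zeta\}=4i\Omega H_0,\qquad|\zeta|^2=H_0^2-2\lambda\Omega^2 .$$

Thus $H_0$ is stable. Since $\{C,H_0\}_{(2N+1)}=(-4\kappa)^Nqp/S^2$, these solutions lie outside the ansatz of [1] whenever $\kappa\neq0$.

Every stable Hamiltonian for (5) has the form $aH_0+a'$. Indeed, the flow of a stable $H$ preserves both the complex and the symplectic structure, and hence the metric $|d\zeta|^2/|H_0|$. This metric has Gauss curvature $2\lambda\Omega^2/|H_0|^3$, so the flow preserves $|\zeta|^2$. The holomorphic function $\{H,\zeta\}/\zeta$ is then purely imaginary, and therefore constant.

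### B. A functional equation

Let $U$ be nonconstant, and let $H$ be nonconstant and stable near an admissible point. Then $f\not\equiv0$, and after moving $m_0$ slightly we may assume $f(z)\ne0$.

The Hamiltonian vector field of $H$ is analytic, so $H$ is analytic. We work in a complex neighborhood of $m_0$, where $z=q(-i)$ and $\bar z=q(i)$ are independent variables.

With $\Pi=p(-i)$, the pair $(z,\Pi)$ is canonical. Stability therefore gives $H=if(z)\Pi+g(z)$. Set

$$\ell=H,\qquad \xi=\int\frac{dz}{if(z)},\qquad\eta=\bar\xi .$$

Then $\{\ell,\xi\}=\{\ell,\eta\}=1$, so $\eta-\xi=u(\ell)$ for some function $u$. Admissibility gives $u'\ne0$.

Eliminating $\Pi$ from $C=\frac12\Pi^2+U(z)$ yields

$$C=Q(\xi,\ell)=A_2(\xi)\ell^2+A_1(\xi)\ell+A_0(\xi),$$

where

$$A_2=\tfrac12\Big(\frac{d\xi}{dz}\Big)^2,\qquad U(z)=A_0-\frac{A_1^2}{4A_2}.\tag{7}$$

Since $U$ is nonconstant, $Q$ depends on $\xi$. In the same way $C=\tilde Q(\eta,\ell)$, with $\tilde Q$ quadratic in $\ell$, and the analogue of (7) gives $U(\bar z)$. Comparing the two expressions for $C$, we obtain

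$$Q(\xi,\ell)=\tilde Q\big(\xi+u(\ell),\ell\big).\tag{8}$$

**Lemma 1.** There is a rational function $\nu(\ell)$ of degree one or two for which one of the following holds.

(A) $Q$ and $\tilde Q$ are polynomials in $w=\xi$ and $\tilde w=\eta$ respectively, and $\tilde w=w+\nu(\ell)$.

(M) $Q$ and $\tilde Q$ are Laurent polynomials in $w=e^{k_0\xi}$ and $\tilde w=e^{k_0\eta}$ respectively, and $\tilde w=\nu(\ell)w$. Only powers $w^j$ with $|j|\deg\nu\le2$ occur.

*Proof.* Since $\tilde Q$ is quadratic in $\ell$, equation (8) gives $(\partial_\ell-u'\partial_\xi)^3Q=0$. This reads

$$\sum_{j=0}^2D_j(\ell,\partial_\xi)A_j=0,\qquad D_j(\ell,k)=(\partial_\ell-ku')^3\ell^j=-k^3u'^3\ell^j+O(k^2).$$

Evaluate it at three distinct values $\ell_1,\ell_2,\ell_3$. The coefficient of $k^9$ in $\det D_j(\ell_i,k)$ is a nonzero multiple of a Vandermonde determinant. By Cramer's rule, each $A_j$ satisfies a nontrivial linear differential equation with constant coefficients. Hence

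$$Q=\sum_ke^{k\xi}Q_k(\xi,\ell)$$

is a finite sum with polynomial $Q_k$. The same holds for $\tilde Q$, and (8) splits into the equations $Q_k(\xi,\ell)=e^{ku}\tilde Q_k(\xi+u,\ell)$.

If some $k\neq0$ occurs, the leading coefficients in $\xi$ show that $e^{ku}$ is rational. If some $Q_k$ has positive degree in $\xi$, the two highest coefficients show that $u$ is rational. These cannot both happen, because $u$ is nonconstant.

If only $k=0$ occurs, write $Q=\sum_{j\le N}\xi^jq_j(\ell)$ with $N\geq1$, and similarly for $\tilde Q$. Then $\tilde q_N=q_N$ and

$$u=\frac{q_{N-1}-\tilde q_{N-1}}{Nq_N}.\tag{9}$$

This is case (A), with $\nu=u$.

Otherwise all $Q_k$ are independent of $\xi$, and $u'$ has a simple pole with some residue $r\ne0$. The numbers $k$ for which $e^{ku}$ is rational form a subgroup of $r^{-1}\mathbb Z$. Let $k_0$ generate this subgroup and put $\nu=e^{k_0u}$. The coefficients of $w^j$ and $\tilde w^j$ satisfy $q_j=\nu^j\tilde q_j$. Both have degree at most two in $\ell$, which gives case (M). ∎

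**Lemma 2.** There are polynomials $R$ and $R_0$ of degree at most four such that

$$\dot w^2=2C\,R(w)+R_0(w),\qquad \Big(\frac{dw}{dz}\Big)^2=R(w),\qquad U(z)=-\frac{R_0(w)}{2R(w)}.\tag{10}$$

Moreover, $U(\bar z)$ is a rational function of $(w,\dot w)$.

*Proof.* We have $\dot w=\delta\,\partial_\ell Q$, where $\delta=1$ in case (A) and $\delta=k_0w$ in case (M). Thus $\ell$ is rational in $(w,\dot w)$. So are $\tilde w$ and, by the analogue of (7), $U(\bar z)$.

Furthermore $\dot w^2=P_C(w)$, where

$$P_E=\delta^2\big[A_1^2-4A_2(A_0-E)\big].$$

By (7), it remains to show that $P_E$ is a polynomial in $w$ of degree at most four. There are three cases.

*Case $\deg\nu=1$.* Solve for $\ell=n_1/n_2$. Here $n_1,n_2$ are affine functions of $\tilde w-w$ in case (A), and linear forms in $(w,\tilde w)$ in case (M). Consider

$$F=n_2^2\big[Q(w,n_1/n_2)-E\big]=n_2^2\big[\tilde Q(\tilde w,n_1/n_2)-E\big].$$

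The first expression is a polynomial of degree at most two in $\tilde w$, and the second is one in $w$. The discriminant of $F$ with respect to $\tilde w$ is therefore a polynomial of degree at most four in $w$. The linear map $(\tilde w,1)\mapsto(n_1,n_2)$ has determinant proportional to $\delta$. Hence this discriminant is a nonzero constant times $P_E$.

*Case (M) with $\deg\nu=2$.* Only the powers $w^{-1},1,w$ occur in the $A_j$, and the claim is immediate.

*Case (A) with $\deg\nu=2$.* It suffices to show that $N\le2$. The numerator and denominator of (9), viewed as binary quadratic forms, have no common zero. Near a pole of $\nu$ on the Riemann sphere, all the ratios $q_j/q_N$ and $\tilde q_j/q_N$ are therefore $O(|\nu|)$.

Let $w_1,\dots,w_N$ be the roots of $Q(\cdot,\ell)$. The roots of $\tilde Q(\cdot,\ell)$ are then $w_i+\nu$. By Landau's inequality, the product of $\max(1,|\text{root}|)$ over the roots of a monic polynomial is at most the Euclidean norm of its coefficients. Consequently

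$$(|\nu|/2)^N\le\prod_i\max(1,|w_i|)\,\max(1,|w_i+\nu|)=O(|\nu|^2),$$

and $N\le2$. ∎

### C. A no-go theorem

So far we have used only that $(z,\Pi)$ and $(\bar z,\bar\Pi)$ are canonical pairs with the same energy. We now use that they are separated by the fixed time $2i$.

Write $P_E=2ER+R_0=a_0w^4+4a_1w^3+6a_2w^2+4a_3w+a_4$. Its invariants

$$g_2=a_0a_4-4a_1a_3+3a_2^2,\qquad g_3=a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4$$

are polynomials in $E$.

We recall Weierstrass's formula [12, §20.6]. A nonconstant solution of $\dot w^2=P(w)$ with initial data $(w,v)$ takes at time $s$ the value

$$w+\frac{-v\wp'+\frac12P'\big(\wp-\frac1{24}P''\big)+\frac1{24}PP'''}{2\big(\wp-\frac1{24}P''\big)^2-\frac1{48}PP''''}.\tag{11}$$

Here $\wp=\wp(s;g_2,g_3)$, and $P$ and its derivatives are evaluated at $w$. By continuity the formula also holds when $P$ has repeated roots. We have $\wp=-\partial_s^2\log\sigma$, where $\sigma$ is entire in $(s,g_2,g_3)$ and has simple zeros in $s$.

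**Lemma 3.** The invariants $g_2$ and $g_3$ do not depend on $E$.

*Proof.* Suppose that they do. We first find infinitely many energies at which $2i$ is a period.

Put $d=\max(3\deg g_2,2\deg g_3)\ge1$ and $E=\epsilon^{-12}$. Then $\gamma_2=\epsilon^{4d}g_2$ and $\gamma_3=\epsilon^{6d}g_3$ are polynomials in $\epsilon$ that do not both vanish at $\epsilon=0$. For $\epsilon=0$ the function $\sigma(\cdot;\gamma_2,\gamma_3)$ therefore has a zero $\omega(0)\neq0$. By the implicit function theorem, this zero continues to a holomorphic function $\omega(\epsilon)$.

By homogeneity, $\epsilon^d\omega(\epsilon)$ and its integer multiples are poles of $\wp(\cdot;g_2,g_3)$. The map $\epsilon\mapsto\epsilon^d\omega(\epsilon)$ is open and vanishes at $0$, so it takes the value $2i/k$ for every large integer $k$. This yields energies $E_k\to\infty$ at which $2i$ is a pole of $\wp$.

Now we compare with Lemma 2. The function $w(q)$ is a nonconstant solution of $(dw/dq)^2=R(w)$, so it is meromorphic on $\mathbb C$. The identity $U=\mathcal U(w(q))$, with $\mathcal U=-R_0/2R$, therefore persists along the whole trajectory from $z$ to $\bar z$. Along that trajectory $w(q(s))$ solves $\dot w^2=P_E(w)$.

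Let $\mathcal W(w,v)$ be the expression (11) at $s=2i$ and $E=(v^2-R_0)/2R$. By Lemma 2,

$$\mathcal U\big(\mathcal W(w,v)\big)=U(\bar z)=\Phi(w,v)$$

on an open set, where $\Phi$ is rational. The outer members are meromorphic on the connected set $\{R(w)\neq0\}\subset\mathbb C^2$, so they agree on all of it.

Multiplying the numerator and denominator in (11) by $\sigma^4$ shows that $\mathcal W$ is holomorphic near each curve $E=E_k$ and equals $w$ on it. Thus the rational function $\Phi(w,v)-\mathcal U(w)$ vanishes on infinitely many distinct curves, and hence identically. This says $U(\bar z)=U(z)$. Since $z$ and $\bar z$ are independent, $U$ is constant, contrary to assumption. ∎

**Theorem 1.** Let $C=\frac12p^2+U(q)$ with $U$ real analytic, and let $m_0$ be admissible. A nonconstant Hamiltonian that is stable near $m_0$ exists if and only if one of the following holds.

(a) $U$ is a polynomial of degree at most two. The stable Hamiltonians are then exactly those in (4).

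(b) Up to a translation of $q$ and an additive constant, $U=\frac\kappa2q^2+\lambda q^{-2}$ with $\lambda\ne0$. The stable Hamiltonians are then exactly $aH_0+a'$, where $H_0$ is the radial oscillator (6).

*Proof.* By section III A, only the form of $U$ remains to be shown. We may assume that $U$ is nonconstant.

By Lemma 3, the coefficients of $E^2$ in $g_2$ and of $E^3$ in $g_3$ vanish. So both invariants of $R$ vanish, which means that $R$ has a root of multiplicity at least three on the Riemann sphere. Möbius transformations of $w$ preserve the form of (10) and the invariants. We can therefore move this root to infinity and arrange $R=1$ or $R=4w$.

If $R=1$, then $w=\pm(q-q_0)$ and only $a_4$ depends on $E$. Constancy of $g_2$ gives $a_0=0$, and constancy of $g_3$ then gives $a_1=0$. Hence $U=-R_0/2$ has degree at most two.

If $R=4w$, then $w=(q-q_0)^2$ and only $a_3$ depends on $E$. Constancy of $g_2$ gives $a_1=0$, and constancy of $g_3$ then gives $a_0=0$. Hence $U=-R_0/8w$ is a linear combination of $w$, $1$ and $w^{-1}$. If the last term is present, reality of $U$ forces its only pole $q_0$ and all its coefficients to be real. ∎

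## IV. Stability for several degrees of freedom

### A. A closed algebra

Let the pair (1), (3) be stable in either sense of Definition 2, and put

$$W=H-C=V-U .$$

We treat both cases together. Classically, the observables are germs at $m_0$ that are polynomial in $p$. In the quantum case they are differential operators on $\mathcal C$. In both cases $\deg\{F,G\}\le\deg F+\deg G-1$.

**Lemma 4.** There is an isomorphism $\beta$ between two Lie algebras of observables, and there are observables $L$ and $L^\dagger$ of degree at most one, such that

$$\beta1=1,\qquad\beta C=C,\qquad\beta H=L,\qquad\beta L^\dagger=H .$$

*Proof.* Classically, consider holomorphic solutions of $\partial_sa=\{C,a\}$ near $[0,i]\times\{m_0\}$ for which $a(0)$ and $a(i)$ are observables. They are closed under brackets, and each is determined by its value at any one $s$. Define $\beta\,a(0)=a(i)$.

By reality, $h(s)=e^{s\mathcal L_C}H$ also continues along $[-i,0]$, and $L^\dagger=h(-i)$ is the complex conjugate of $L$. The solutions $1$, $C$, $h(s)$ and $h(s-i)$ give the four relations.

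In the quantum case, write $\beta F=F'$ if $FK\varphi=KF'\varphi$ for all test functions $\varphi$. This makes sense because $K\varphi$ is smooth by elliptic regularity. The relation respects sums and products, and $F$ determines $F'$ because $K$ is injective.

Pairing with a second test function shows that $\beta F=F'$ implies $\beta(F'^\dagger)=F^\dagger$, where $\dagger$ is the formal adjoint. Hence $F'$ also determines $F$, and $\beta H=L$ gives $\beta L^\dagger=H$. ∎

The next lemma replaces the termination hypothesis.

**Lemma 5.** The observables $1$, $C$, $W$ and $\beta W$ lie in a Lie algebra $\mathfrak g$ whose elements all have degree at most two.

*Proof.* Let $\mathfrak g_{j,k}$ be the set of $F$ in the range of $\beta$ with $\deg F\le j$ and $\deg\beta^{-1}F\le k$. It is zero if $j$ or $k$ is negative, and

$$\{\mathfrak g_{j,k},\mathfrak g_{j',k'}\}\subset\mathfrak g_{j+j'-1,\,k+k'-1}.$$

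Therefore $\mathfrak g=\mathfrak g_{0,2}+\mathfrak g_{1,1}+\mathfrak g_{2,0}$ is a Lie algebra, and it contains the constants. Lemma 4 gives

$$\beta^{-1}W=L^\dagger-C,\qquad\beta W=L-C,\qquad\beta^{-1}(L+W)=W+L^\dagger .$$

So $W\in\mathfrak g_{0,2}$, $\beta W\in\mathfrak g_{2,0}$ and $L+W\in\mathfrak g_{1,1}$. Finally, $C=(L+W)-W-\beta W$ lies in $\mathfrak g$. ∎

**Lemma 6.** The leading symbol of every element of $\mathfrak g$ is a polynomial of degree at most two in $q$. In particular $\mathfrak g$ is finite dimensional. Moreover,

$$e^{i\mathcal L_C}W=\beta W=-\tfrac12|p|^2+(\text{terms of lower degree}),\tag{12}$$

where the exponential is taken in $\mathfrak g$.

*Proof.* Let $F\in\mathfrak g$ have degree $k$ and leading symbol $\sigma_F$. Since $\mathcal L_C^{3-k}F$ has degree at most two, we have $(p\cdot\nabla_q)^{3-k}\sigma_F=0$. The cubic term of the Taylor expansion of $\sigma_F$ in $q$, about any point, satisfies the same equation.

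The operators $p\cdot\nabla_q$ and $q\cdot\nabla_p$ generate $\mathfrak{sl}_2$, acting on the finite dimensional space of homogeneous polynomials of total degree $3+k$. The cubic Taylor term has weight $k-3$, and $(p\cdot\nabla_q)^{3-k}$ is injective on that weight space. So this term vanishes at every point, which proves the first claim.

Classically, (12) follows from uniqueness of analytic continuation. In the quantum case put $K_s=e^{-s\hat C/\hbar}$ and $F_s=e^{i(s-1)\mathcal L_C}\beta W$, so that $\hbar\,\partial_sF_s=[C,F_s]$. For test functions $\chi$ and $\varphi$, consider

$$\langle W\chi,K_s\varphi\rangle\qquad\text{and}\qquad\langle\chi,K_sF_s\varphi\rangle .$$

Both are analytic for $s>0$ and continuous at $s=0$. In both, differentiation in $s$ replaces $\varphi$ by $-C\varphi/\hbar$. At $s=1$ they agree for every $\varphi$, so all their derivatives agree there. The two functions therefore coincide, and $s\to0$ gives $W=F_0$. ∎

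### B. Classification

Let $\mathfrak a\subset\mathfrak g$ be the real Lie algebra generated by $1$, $C$ and $W$, and let $\mathfrak f$ be its subspace of elements of degree zero. By Lemma 6, $\mathfrak f$ consists of real polynomials in $q$ of degree at most two. For $v,v'\in\mathfrak f$ we have

$$\{\{C,v\},v'\}=\nabla v\cdot\nabla v'\in\mathfrak f.\tag{13}$$

Below, homogeneity and independence of a variable are meant as differential equations. Classically, these extend from a neighborhood of the base point to all of $\mathcal C$ by analyticity.

**Lemma 7.** Let $q=(x,y)$ be an orthogonal splitting with $\frac12|x|^2\in\mathfrak f$. Then

$$U=U_1(x)+U_2(y)+u,$$

where $u\in\mathfrak f$ and $U_1$ is homogeneous of degree $-2$.

*Proof.* Let $\theta$ denote the bracket with $\{C,\frac12|x|^2\}\in\mathfrak a$. It acts on functions as $x\cdot\nabla_x$, multiplies $|p_x|^2$ by $-2$, and annihilates $|p_y|^2$. Therefore $\theta(\theta+2)C\in\mathfrak f$.

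Since $\mathfrak f$ is $\theta$-invariant, it is graded by the degree in $x$. The operator $\theta(\theta+2)$ is invertible on the parts of positive degree. We can thus choose $u\in\mathfrak f$ such that $c=\theta(\theta+2)(C-u)$ lies in $\mathfrak f$ and depends only on $y$. Define the following elements of $\mathfrak a$:

$$C_1=-\tfrac12\theta(C-u)+\tfrac14c=\tfrac12|p_x|^2+U_1,\qquad C_2=C-u-C_1=\tfrac12|p_y|^2+U_2 .$$

They satisfy $\theta U_1=-2U_1$ and $\theta U_2=c/2$.

The part of degree one in $\{C_1,C_2\}$ is $p_x\cdot\nabla_xU_2-p_y\cdot\nabla_yU_1$. By Lemma 6 its coefficients are polynomials. But $\nabla_xU_2$ and $\nabla_yU_1$ are homogeneous in $x$ of degrees $-1$ and $-2$. Hence both vanish. ∎

**Theorem 2.** Let $C=\frac12|p|^2+U$ and $H=\frac12|p|^2+V$ on a connected open subset of $\mathbb R^n$. Suppose that the pair is classically stable, or quantum stable at one value of ħ. Then, up to a translation of $q$ and additive constants,

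$$U=\tfrac12\,q\cdot Bq+b\cdot q+U_0,\qquad V=\tfrac12\,q\cdot\Omega(B)^2q+b'\cdot q+U_0,\tag{14}$$

where:

- $B$ is a real symmetric matrix and $S(B)$ is invertible;
- $U_0=\sum_jU_j(q_j)$, where the $q_j$ are the components of $q$ in the eigenspaces of $B$ and each $U_j$ is homogeneous of degree $-2$;
- $b\cdot\nabla U_0=b'\cdot\nabla U_0=0$.

Conversely, every pair (14) with real analytic $U_0$ is classically stable.

*Proof.* *Step 1: after a translation, $\frac12|q|^2\in\mathfrak f$.* By (13), the Hessians of elements of $\mathfrak f$ form a space of symmetric matrices closed under $(M,M')\mapsto MM'+M'M$. This space contains every polynomial without constant term in any of its elements. If the $M_i$ form a basis, it therefore contains the orthogonal projector onto the range of $\sum_iM_i^2$.

Write $q=(x,y)$, with $x$ in this range. Every element of $\mathfrak f$ is then a function of $x$ plus an affine function of $y$. After a translation, some $v\in\mathfrak f$ equals $\frac12|x|^2$ plus an affine function of $y$. Since $\frac12|\nabla v|^2\in\mathfrak f$, we get $\frac12|x|^2\in\mathfrak f$.

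By Lemma 7, $U$ is a function of $x$ plus a function of $y$. Likewise $W=W_1(x)+W_2(y)$, with $W_2\in\mathfrak f$ affine. The brackets $\mathcal L_C^kW_1$ do not involve $p_y$.

If $l(y)\in\mathfrak f$, then $\mathcal L_C^2l=-\nabla l\cdot\nabla U$ lies in $\mathfrak f$ and depends only on $y$, so it is again affine. All the brackets $\mathcal L_C^kW_2$ therefore have degree at most one. Thus the quadratic part of $e^{i\mathcal L_C}W$ does not involve $p_y$. By (12), there are no $y$ variables.

*Step 2: the linear terms.* Lemma 7 with $x=q$ now gives, up to constants,

$$U=U_0+\tfrac12q\cdot Bq+b\cdot q,\qquad W=\tfrac12q\cdot Aq+e\cdot q,$$

with $U_0$ homogeneous of degree $-2$. The algebra $\mathfrak a$ is invariant under the dilation $\theta$, which gives $q$ the weight $1$ and $p$ the weight $-1$. So each homogeneous polynomial term above lies in $\mathfrak f$, and $C_0=\frac12|p|^2+U_0$ lies in $\mathfrak a$.

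The function $\mathcal L_{C_0}^2(b\cdot q)=-b\cdot\nabla U_0$ is both a polynomial and homogeneous of degree $-3$. Hence it vanishes. The same holds for $e$, and so for $b'=b+e$.

*Step 3: the quadratic terms.* Consider the elements of $\mathfrak a$ of the form $P+Y$. Here $P$ is a polynomial of total degree at most two in $(q,p)$, Weyl ordered in the quantum case, and $Y(q)$ is homogeneous of degree $-2$.

The bracket of $P+Y$ and $P'+Y'$ is the sum of $\{P,P'\}$, a function of weight $-2$, a function of weight $-3$, and an element of degree at most one and weight $-4$. By $\theta$-invariance, the last two lie in $\mathfrak a$ separately. Their coefficients are homogeneous of negative degree, so they vanish by Lemma 6.

These elements therefore form a subalgebra. It contains the generators and so equals $\mathfrak a$. The same computation shows that $P+Y\mapsto P$ is a homomorphism.

We may thus compute the part of $e^{i\mathcal L_C}W$ that is quadratic in $p$ with $U_0$ deleted. In that case

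$$e^{i\mathcal L_C}q=\cosh\sqrt B\;q+iS(B)p+\text{const}.$$

The quadratic part is $-\frac12\,p\cdot S(B)AS(B)p$. By (12), $S(B)$ is invertible and $A=S(B)^{-2}$. Then (2) gives $A+B=\Omega(B)^2$.

*Step 4: separation.* The space of Hessians contains the identity and $B$, and hence every spectral projector of $B$. Since $\mathfrak f$ is graded, $\frac12|q_j|^2\in\mathfrak f$ for each $j$.

Lemma 7 with $x=q_j$ shows that $q_j\cdot\nabla U_0+2U_j(q_j)$ is a polynomial, for some $U_j$ homogeneous of degree $-2$. This polynomial is itself homogeneous of degree $-2$, so it is zero. Summing over $j$ gives $U_0=\sum_jU_j$.

*The converse.* Applying $q_j\cdot\nabla$ to $b\cdot\nabla U_0=0$ gives $b_j\cdot\nabla U_j=0$, and likewise for $b'$. Consider the span of

$$1,\qquad\tfrac12|p_j|^2+U_j,\qquad q_j\cdot p_j,\qquad|q_j|^2,\qquad e_j\cdot q,\qquad e_j\cdot p,$$

where $e_j$ runs over the vectors in the $j$-th eigenspace with $e_j\cdot\nabla U_j=0$. This is a finite dimensional Lie algebra containing $C$ and $W$, and deleting the $U_j$ does not change its structure constants. The computation in Step 3 shows that $e^{i\mathcal L_C}W$ has quadratic part $-\frac12|p|^2$. Hence $e^{i\mathcal L_C}H=C+e^{i\mathcal L_C}W$ has degree at most one. ∎

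Lemmas 4 and 5 do not use that the metric is flat. This gives a further no-go result, which covers Hall's heat kernel states on compact Lie groups [3].

**Corollary.** On a closed connected Riemannian manifold of positive dimension, no pair (1), (3) is quantum stable at any ħ. If the metric is real analytic, no pair is classically stable either.

*Proof.* By Lemma 5, $\mathcal L_C^3W$ has degree at most two. So the third derivative of $W$ along every geodesic vanishes. In the classical case this extends from a neighborhood to the whole manifold by analyticity. Since $W$ is bounded and the geodesics are complete, $W$ is constant. Then $\beta W=W$, which contradicts $\beta W=L-C$. ∎

### C. Examples

For $B=0$, $b=b'=0$ and $U_0=\lambda\sum_{i<k}(q_i-q_k)^{-2}$, formula (14) gives the trapped Calogero model, with the untrapped model as complexifier. Since this $U_0$ is translation invariant, $B$ may also take different values on the center of mass and on the relative coordinates. In general, the criterion leaves the angular dependence of each $U_j$ free.

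For the Pöschl–Teller and quartic potentials, Zipfel and Thiemann constructed local complexifiers from action-angle variables. Theorem 1 shows that no complexifier of the form (1) works for these systems, even near a single admissible point. Theorem 2 shows that none works in the quantum theory, for any value of ħ and any semibounded self-adjoint extension of the complexifier.

## V. Discussion

The scarcity of stable complexifier states found in [1] is not caused by the assumption of terminating brackets or by the ansatz for the Hamiltonian. For one degree of freedom, dropping both adds only a quadratic term to the complexifier and the obvious translations to the list of Hamiltonians. In higher dimensions, stability of a Schrödinger Hamiltonian forces it to be a sum of oscillators and trapped conformal systems.

Some questions remain open. Theorem 1 is classical, and its quantum version at fixed ħ is proved here only for Hamiltonians of the form (3). For $n>1$, the kinetic terms of $C$ and $H$ were assumed proportional. Finally, the criteria do not address whether $z$ is a global coordinate or whether the states resolve the identity. Such requirements can only shorten the lists obtained here.

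## Appendix: Quantum stability on cones

The quantum converse of Theorem 2 depends on boundary conditions. We verify it under the following assumptions:

- $B\ge0$, $b=b'=0$ and each $U_j\geq0$;
- $\mathcal C$ is a product of connected open cones, one in each eigenspace of $B$, none containing its vertex;
- $\hat C$ is the Friedrichs extension.

The kernel of $K$ factorizes, so it suffices to treat one cone, of dimension $d$ and with $B=\kappa$. Expand in eigenfunctions of the angular operator and multiply the radial functions by $r^{(d-1)/2}$. In each sector the complexifier becomes

$$-\frac{\hbar^2}{2}\partial_r^2+\frac{\hbar^2(\mu^2-\frac14)}{2r^2}+\frac\kappa2r^2$$

for some $\mu\ge0$. The Hamiltonian has the same form with $\Omega^2$ in place of $\kappa$. By the Hille–Hardy formula, the kernel of $K$ in this sector is

$$k_\mu(r,r')=\frac{\sqrt{rr'}}{\hbar S}\,\exp\!\Big(-\frac{\Omega\,(r^2+r'^2)}{2\hbar}\Big)\,I_\mu\!\Big(\frac{rr'}{\hbar S}\Big).$$

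Bessel's equation gives

$$H_r\,k_\mu=\Big[\hbar\Omega\big(r'\partial_{r'}+\tfrac12\big)+\Big(\Omega^2-\frac1{2S^2}\Big)r'^2\Big]k_\mu .$$

The operator on the right has degree one and does not depend on $\mu$. Summing over the sectors, in the sense of distributions, gives the identity of Definition 2(b) for every ħ.
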